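\documentclass[12pt]{amsart}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\en}{\mathrm{E}_0}

\title{Product systems without subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-trivial Arveson system need not have any proper subsystem. Tsirelson's type III systems with spectral density tending to zero are examples, so there is a continuum of them. We also find a type III $\en$-semigroup which is prime and which dominates no completely positive semigroup apart from its own scalar multiples. The main tool is a class of gauge cocycles with bounded quadratic variation.
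\end{abstract}

\maketitle

\section{Introduction}
By the work of Arveson, classifying $\en$-semigroups on $B(H)$ up to cocycle conjugacy is the same as classifying continuous tensor product systems of Hilbert spaces (see \cite{Arv}). A product system is of type III if it has no unit. Powers found the first such system in \cite{Pow1}, and Tsirelson obtained a continuum of them from Gaussian noises (see \cite{Ts1} and \cite{Ts2}). Further constructions appear in \cite{BS}, \cite{IS1}, \cite{IS2} and, recently, in \cite{Flo}.

Much of the structure theory of product systems starts from a subsystem. A unit spans a one dimensional subsystem. Liebscher \cite{Lie} attached a measure type of random sets to every subsystem, and used the lattice of subsystems as an invariant. Bhat \cite{Bh} and Powers \cite{Pow2} studied the completely positive semigroups dominated by an $\en$-semigroup, and among these the semigroups of endomorphisms correspond to the subsystems. For type I systems all these objects are computed in \cite{Bh}. A system of type III has no evident proper subsystem, and this leaves an analogue of the invariant subspace problem. \emph{Does every non-trivial product system have a proper non-zero subsystem?} As far as we know this has remained open, and the subsystems have not been determined for any system of type III.

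In this paper we answer the question in the negative. We prove that the product system of an off-white noise has no proper subsystem if its spectral density is bounded and tends to zero at infinity. This covers Tsirelson's continuum of examples. The same conclusion holds for the type III examples whose spectral density lies between two positive constants, and for these we prove two further results. Their $\en$-semigroups $\alpha$ dominate only the semigroups $e^{-ct}\alpha_t$, and they are prime, that is, they have no non-trivial tensor product decomposition. Prime $\en$-semigroups were known in the spatial case (see \cite{JMP}, and \cite{SS} for several parameters). We know of no earlier example of type III.

We take our strategy from the work of Arjunan, Srinivasan and Sundar \cite{ASS} on CCR flows over convex cones. Extending Arveson's one parameter computation, they describe gauge cocycles by Weyl operators and one particle data, and so turn questions about the semigroup into linear ones. When the gauge group of the semigroup itself does not suffice, they use the gauge group of a tensor product. We follow both steps. We compress the Weyl gauge cocycles to an unknown subsystem, and we test an unknown factorization of $E$ in the gauge group of $E\otimes E$. The computation in \cite{ASS} rests on type I theory along rays, which is not available to us. Its place is taken by an operator form of It\^o's rule that the product of two Brownian differentials is deterministic.

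Section 2 contains the definitions and a lemma on norm continuous cocycles. In Section 3 we introduce Brownian gauge cocycles and prove the form of It\^o's rule just mentioned. In Section 4 we define Weyl systems and describe the Gaussian examples.

In Section 5 we find the form of the subsystems of any product system carrying a Weyl system. Section 6 deals with primeness and with contractive cocycles. In Section 7 we treat Tsirelson's examples, which need an additional martingale argument, and we collect our conclusions in Theorem \ref{main}.

\section{Preliminaries}
All Hilbert spaces are separable, and inner products are linear in the second variable. For operators $X,Y$ we put $|X|^2=X^*X$, and we write $X\sim Y$ if $X=zY$ for a scalar $z$ of modulus one.

A product system $E=\{E_t\}_{t>0}$ is a measurable family of non-zero Hilbert spaces with a measurable, associative family of unitaries $E_s\otimes E_t\to E_{s+t}$. We treat these unitaries as identifications. The system is trivial if its fibres are one dimensional. Every product system comes from an $\en$-semigroup $\alpha$ on $B(H)$, unique up to cocycle conjugacy, and this correspondence respects tensor products. Moreover $\alpha_t(B(H))'$ is identified with $B(E_t)$ in such a way that $X\alpha_s(Y)$ becomes $X\otimes Y$, for $X\in B(E_s)$ and $Y\in B(E_t)$. These facts can be found in \cite{Arv}.

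\begin{dfn}
Let $E$ be a product system.
\begin{itemize}
\item[(i)] A subsystem of $E$ is a family of non-zero closed subspaces $F_t\subseteq E_t$ with $F_{s+t}=F_s\otimes F_t$ for all $s,t>0$.
\item[(ii)] A local cocycle of a subsystem $F$ is a family $C_t\in B(F_t)$ with $C_{s+t}=C_s\otimes C_t$. It is a gauge cocycle if every $C_t$ is unitary.
\item[(iii)] $E$ is simple if it is non-trivial and its only subsystem is $E$.
\item[(iv)] $E$ is prime if $E\cong E^1\otimes E^2$ implies that $E^1$ or $E^2$ is trivial.
\end{itemize}
\end{dfn}

We do not ask subsystems or cocycles to be measurable, so our results apply in particular to the measurable ones. A simple system has no unit, and hence is of type III. Products and adjoints of local cocycles are local cocycles. A local cocycle which vanishes for one $t$ vanishes for all $t$.

\begin{lmma}\label{scalar}
Let $K$ be a local cocycle of a subsystem $F$, consisting of normal operators. If $\|K_t-1\|\to0$ as $t\to0$, then $K_t=e^{zt}1$ for some $z\in\bbc$.
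\end{lmma}
\textit{Proof.} Choose $t_0$ with $\|K_t-1\|\le\frac12$ for $t\le t_0$, and put $H_t=\log K_t$, using the principal branch. Then $H_t$ is normal, $\|H_t\|\le1$, and $H_{s+t}=H_s\otimes1+1\otimes H_t$ for $s+t\le t_0$. If $z$ is in the spectrum of $H_h$ and $nh\le t_0$, then $nz$ is in the spectrum of $H_{nh}$. Hence $\|H_h\|\le2h/t_0$.

It follows that $\Phi(s)=H_s\otimes1\in B(F_{t_0})$ is a norm Lipschitz function on $(0,t_0)$, which tends to $0$ at $0$. Since $F_{t_0}$ is separable, the derivative $\Phi'(s)$ exists in the weak operator topology for almost every $s$. The left difference quotients at $s$ belong to $B(F_s)\otimes1$, and the right ones belong to $1\otimes B(F_{t_0-s})$. So $\Phi'(s)$ is a scalar. Integrating, we see that $K_t$ is a scalar for $t<t_0$, and therefore for all $t$. This scalar is multiplicative in $t$ and tends to $1$ at $0$, so it is an exponential. \hfill $\Box$

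\begin{rmrk}\label{character}
Let $V$ be a finite dimensional real vector space. Suppose that $\chi_t$ is a continuous character of $V$ for each $t>0$, that $\chi_{s+t}=\chi_s\chi_t$, and that $\chi_t(w)\to1$ as $t\to0$ for each $w$. Then $\chi_t(w)=e^{it\ell(w)}$ for a real function $\ell$. This function is additive and is a pointwise limit of continuous functions, so it is linear.
\end{rmrk}

\section{Brownian gauge cocycles}
The next definition says that the quadratic variation of a cocycle on $[0,t]$ is of order $t$, with a bound which does not depend on the state.

\begin{dfn}
A gauge cocycle $U$ of $E$ is Brownian, with constant $c\ge0$, if for every $t>0$ and every unit vector $\xi\in E_t$,
\[
\liminf_{n\to\infty}\Big\langle\xi\,\Big|\,\big(1-\tfrac14|U_{t/n}-1|^2\big)^{\otimes n}\xi\Big\rangle\ge1-ct .
\]
\end{dfn}

\begin{rmrk}\label{permanence}
If $U$ is Brownian, then so is $RUR^*$ for every gauge cocycle $R$. The operators in the definition are positive contractions, so by Fatou's lemma the inequality passes from vector states to normal states. Hence $U\otimes1$ is Brownian on $E\otimes E'$, for any product system $E'$.
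\end{rmrk}

We shall need the same bound for several cocycles at once, although they need not commute.

\begin{lmma}\label{joint}
Let $U^1,\dots,U^m$ be Brownian with constants $c_1,\dots,c_m$. Put $c=m\sum_jc_j$ and $T_h=\frac1{4m}\sum_j|U^j_h-1|^2$. Then for every unit vector $\xi\in E_t$,
\[
\liminf_{n\to\infty}\langle\xi|(1-T_{t/n})^{\otimes n}\xi\rangle\ge1-ct .
\]
\end{lmma}
\textit{Proof.} Put $h=t/n$. Take independent random variables $j_1,\dots,j_n$ and $\epsilon_1,\dots,\epsilon_n$, where $j_i$ is uniform on $\{1,\dots,m\}$ and $\epsilon_i$ equals $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Let $R=\bigotimes_{i=1}^n(U_h^{j_i})^{\epsilon_i}$. Let $R^j$ be obtained from $R$ by replacing the factors with $j_i\ne j$ by $1$. Then $R=R^1\cdots R^m$, and so
\[
\|R\xi-\xi\|^2\le m\sum_j\|R^j\xi-\xi\|^2 .
\]
By independence, $\bbe R=(1-T_h)^{\otimes n}$ and
\[
\bbe R^j=\big(1-\tfrac1{4m}|U_h^j-1|^2\big)^{\otimes n}\ge\big(1-\tfrac14|U_h^j-1|^2\big)^{\otimes n}.
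\]
Taking expectations in the first inequality gives
\[
1-\langle\xi|(\bbe R)\xi\rangle\le m\sum_j\big(1-\langle\xi|(\bbe R^j)\xi\rangle\big).
\]
Now let $n\to\infty$. \hfill $\Box$

\begin{thm}\label{ito}
Let $U^1,\dots,U^m$ be Brownian gauge cocycles of $E$. Let $K$ be a local cocycle of a subsystem $F$, consisting of normal contractions. Suppose there is $M<\infty$ such that
\[
|\langle\eta|(K_h-1)\eta\rangle|\le M\sum_{j=1}^m\|(U^j_h-1)\eta\|^2\qquad\forall\,h>0,\ \eta\in F_h .
\]
Then $K_t=e^{zt}1$ for some $z\in\bbc$. If every $U^j$ has constant $0$, then $K_t=1$.
\end{thm}
\textit{Proof.} Let $c$ and $T_h$ be as in Lemma \ref{joint}, and let $S_h$ be the compression of $T_h$ to $F_h$. The real and imaginary parts of $K_h-1$ lie between $-4mMS_h$ and $4mMS_h$. Hence
\[
K_h=1+S_h^{1/2}B_hS_h^{1/2},\qquad\|B_h\|\le L:=8mM .
\]
Fix $t,\delta>0$ and a unit vector $\xi\in F_t$. Put $h=t/n$. Write $S^{(i)}$ and $B^{(i)}$ for $S_h$ and $B_h$ acting on the $i$-th factor of $F_t=F_h^{\otimes n}$. Set
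\[
N_n=\sum_iS^{(i)},\qquad\xi_n=1_{[0,\delta]}(N_n)\xi .
\]
The compression of $(1-T_h)^{\otimes n}$ to $F_t$ is $\prod_i(1-S^{(i)})$, which is at most $e^{-N_n}$. So Lemma \ref{joint} gives
\[
\limsup_n\,(1-e^{-\delta})\|\xi-\xi_n\|^2\le\limsup_n\,\langle\xi|(1-e^{-N_n})\xi\rangle\le ct .
\]
For $I\subseteq\{1,\dots,n\}$, let $S_I=\prod_{i\in I}S^{(i)}$ and $B_I=\prod_{i\in I}B^{(i)}$. Expanding $K_h^{\otimes n}$, we get $K_t-1=\sum_{I\ne\emptyset}S_I^{1/2}B_IS_I^{1/2}$. Therefore
\begin{align*}
|\langle\xi_n|(K_t-1)\xi_n\rangle|&\le\sum_{I\ne\emptyset}L^{|I|}\langle\xi_n|S_I\xi_n\rangle\\
&=\Big\langle\xi_n\Big|\Big(\prod_i(1+LS^{(i)})-1\Big)\xi_n\Big\rangle\le e^{L\delta}-1 .
\end{align*}
Replacing $\xi_n$ by $\xi$ changes the left hand side by at most $4\|\xi-\xi_n\|$. Since $\xi$ is arbitrary and $K_t$ is normal, we obtain
\[
\|K_t-1\|\le e^{L\delta}-1+4\Big(\frac{ct}{1-e^{-\delta}}\Big)^{1/2}\qquad\forall\,t,\delta>0 .
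\]
Thus $\|K_t-1\|\to0$ as $t\to0$, and Lemma \ref{scalar} applies. If $c=0$, let $\delta\to0$ to get $K_t=1$. \hfill $\Box$

\begin{cor}\label{commutator}
If $U$ and $R$ are Brownian gauge cocycles of $E$, then $U_tR_t=e^{i\lambda t}R_tU_t$ for some $\lambda\in\bbr$.
\end{cor}
\textit{Proof.} Consider the gauge cocycle $K=(RU)^*UR$. Fix $h>0$ and $\eta\in E_h$, and put $a=U_h-1$, $b=R_h-1$, $\zeta=R_hU_h\eta$ and $d=\|a\eta\|+\|b\eta\|$. Then $\|\zeta-\eta\|\le d$. Since $a$ and $b$ are normal and have norm at most $2$, both $\|a^*\zeta\|$ and $\|b^*\zeta\|$ are at most $3d$. Hence
\[
|\langle\eta|(K_h-1)\eta\rangle|=|\langle\zeta|(ab-ba)\eta\rangle|\le3d^2\le6\big(\|a\eta\|^2+\|b\eta\|^2\big).
\]
Apply Theorem \ref{ito} with $F=E$. \hfill $\Box$

\section{Weyl systems and examples}
Let $V$ be a finite dimensional real vector space. Suppose we are given a local cocycle $W(v)$ for each $v\in V$. If a step function $f:(0,t)\to V$ takes the values $v_1,\dots,v_k$ on consecutive intervals of lengths $t_1,\dots,t_k$, we write
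\[
W[f]=W_{t_1}(v_1)\otimes\cdots\otimes W_{t_k}(v_k).
\]

\begin{dfn}
Let $\sigma$ be a non-degenerate alternating form on $V$. A Weyl system in $E$ over $(V,\sigma)$ is a family of gauge cocycles $\{W(v)\}_{v\in V}$ with the following properties.
\begin{itemize}
\item[(W1)] For each $t$, the map $v\mapsto W_t(v)$ is strongly continuous, and $W_t(v)W_t(w)=e^{-it\sigma(v,w)}W_t(v+w)$.
\item[(W2)] The vectors $v$ for which $W(v)$ is Brownian generate $V$ as a group.
\item[(W3)] For each $t$, the operators $W[f]$ act irreducibly on $E_t$.
\end{itemize}
\end{dfn}

The operators $W[f]$ then span a weakly dense $*$-subalgebra of $B(E_t)$. Since $\sigma$ is non-degenerate, $W_t(v)\sim W_t(w)$ holds for all $t$ only when $v=w$.

\begin{lmma}\label{recognition}
Let $W$ be a Weyl system in $E$, and let $U$ be a gauge cocycle such that $U_tW_t(w)=e^{it\ell(w)}W_t(w)U_t$ for all $t$ and $w$, with $\ell$ linear. Then $U_t\sim W_t(u)$ for all $t$, where $-2\sigma(u,\cdot)=\ell$. Every Brownian gauge cocycle is of this form.
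\end{lmma}
\textit{Proof.} By (W1), the gauge cocycle $W(u)^*U$ commutes with every $W(w)$. So it commutes with every $W[f]$, and it is scalar by (W3).

If $U$ is Brownian, Corollary \ref{commutator} and (W2) give $U_tW_t(w)=\chi_t(w)W_t(w)U_t$ for all $w$, with scalars $\chi_t(w)$ tending to $1$ as $t\to0$. Remark \ref{character} now provides $\ell$. \hfill $\Box$

\medskip
We recall Tsirelson's construction. Let $g:\bbr\to(0,\infty)$ be even, continuous and bounded. Let $A$ be the Fourier multiplier with symbol $g$ on the real Hilbert space $L^2(\bbr)$, and let $A_t$ be its compression to $L^2(0,t)$. Put $\Omega_t=\{\omega\in C([0,t],\bbr):\omega(0)=0\}$. Let $\gamma_t$ be the centred Gaussian measure on $\Omega_t$ under which $X(f)=\int f\,d\omega$ has variance $\langle f|A_tf\rangle$ for each step function $f$. It exists by Kolmogorov's continuity criterion, and $X$ extends to $L^2(0,t)$ by continuity. Concatenation of paths identifies $\Omega_s\times\Omega_t$ with $\Omega_{s+t}$.

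We call $g$ admissible if $\gamma_{s+t}$ is equivalent to $\gamma_s\otimes\gamma_t$ for all $s,t>0$. In that case the complex Hilbert spaces $E^g_t=L^2(\Omega_t,\gamma_t)$ form a non-trivial product system $E^g$, with the identifications
\[
(\xi\otimes\eta)(\omega,\omega')=\xi(\omega)\eta(\omega')\Big(\frac{d(\gamma_s\otimes\gamma_t)}{d\gamma_{s+t}}(\omega,\omega')\Big)^{1/2}
\]
(see \cite{Ts2} and \cite{BS}).

We use the following classical facts, for which we refer to \cite{Bog}. By the Cameron--Martin theorem, if $y$ belongs to the closed real span of the $X(f)$ in $L^2(\gamma_t)$, then translation by the path $u\mapsto\bbe[\omega(u)y]$ carries $\gamma_t$ to $e^{y-\|y\|^2/2}\gamma_t$. A function invariant under all these translations is constant. By the Feldman--H\'ajek theorem, two Gaussian measures are either singular or equivalent, and in the second case their covariance forms are comparable and their centred versions are equivalent. Finally, let two centred Gaussian measures on $\Omega_t$ have bounded covariance operators $B$ and $B'$ on $L^2(0,t)$, with $B$ invertible. They are equivalent exactly when $B'$ is invertible and $B-B'$ is Hilbert--Schmidt.

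\begin{xmpl}\label{bounded}
Let $k(x)=\frac18|x|^{-1/2}$ for $0<|x|\le1$, and let $k=0$ elsewhere. Put
\[
g(\lambda)=1+\widehat k(\lambda)=1+\frac14\int_0^1\frac{\cos\lambda x}{\sqrt x}\,dx .
\]
Then $\frac12\le g\le\frac32$. The squared Hilbert--Schmidt norm of $A_{s+t}-A_s\oplus A_t$ is at most $2\int_0^1xk(x)^2dx<\infty$, so $g$ is admissible. The operator $A_1-1$ is compact, but its kernel $k(x-y)$ is not square integrable. Hence $A_1-c$ is not Hilbert--Schmidt for any $c$. Type III systems of this kind, with density tending to $1$, were discovered by Izumi and Srinivasan \cite{IS1}.
\end{xmpl}

\begin{xmpl}\label{tsirelson}
For $\theta>0$, let $g_\theta$ be smooth, even and positive, with $g_\theta(\lambda)=(\log|\lambda|)^{-\theta}$ for large $|\lambda|$. Tsirelson proved that these functions are admissible, and that they give a continuum of mutually non-isomorphic product systems (see \cite{Ts1} and \cite{Ts2}). Whenever $g$ tends to $0$ at infinity, $A_1$ is compact, so $A_1-c$ is not Hilbert--Schmidt for any $c>0$.
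\end{xmpl}

Criteria for type III of the following kind are known (see \cite{Ts2} and \cite{IS1}). We give a proof because our subsystems are not assumed to be measurable.

\begin{lmma}\label{nounit}
If $E^g$ has a one dimensional subsystem, then $A_1-c$ is Hilbert--Schmidt for some $c>0$.
\end{lmma}
\textit{Proof.} Let $u_t$ be unit vectors spanning the subsystem, and put $\mu_t=|u_t|^2\gamma_t$. Then $\mu_{s+t}=\mu_s\otimes\mu_t$. Under $\mu_1$ the coordinate process is continuous and has stationary independent increments. So it is a Brownian motion with some drift and some variance $c\ge0$. Thus $\mu_1$ is Gaussian. It is absolutely continuous with respect to $\gamma_1$, and hence equivalent to it. By the Feldman--H\'ajek theorem, $c>0$ and $A_1-c$ is Hilbert--Schmidt. \hfill $\Box$

\medskip
For $a\in\bbr$, let $Q_t(a)$ be multiplication by $e^{ia\omega(t)}$ on $E_t^g$. Then $Q(a)$ is a gauge cocycle, and the operators $Q[f]=e^{iX(f)}$ generate the maximal abelian algebra $L^\infty(\gamma_t)$.

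\begin{ppsn}\label{gaussian}
Let $g$ be admissible.
\begin{itemize}
\item[(i)] If $\inf g>0$, then $E^g$ carries a Weyl system with $\dim V=2$.
\item[(ii)] If $g$ tends to $0$ at infinity, then each $Q(a)$ is Brownian with constant $0$.
\end{itemize}
\end{ppsn}
\textit{Proof.} (i) The operators $A_t$ are invertible, so the Cameron--Martin translations are the translations by primitives of functions in $L^2(0,t)$. Put $\iota(u)=u$, let $\rho_b$ be the density with respect to $\gamma_t$ of its translate by $b\iota$, and define
\[
(\Pi_t(b)\xi)(\omega)=\rho_b(\omega)^{1/2}\xi(\omega-b\iota).
\]
By the chain rule for Radon--Nikodym derivatives, $\Pi(b)$ is a gauge cocycle. We have $Q_t(a)\Pi_t(b)=e^{iabt}\Pi_t(b)Q_t(a)$. So $W_t(a,b)=e^{-iabt/2}Q_t(a)\Pi_t(b)$ satisfies the relation in (W1), with $\sigma((a,b),(a',b'))=\frac12(a'b-ab')$.

Let $R$ stand for $Q$ or $\Pi$. Then $f\mapsto R[f]$ is a representation of the additive group of real step functions on $(0,t)$. The constant function $\mathbf 1$ is cyclic for it. For $R=\Pi$ this holds because $\Pi[f]\mathbf 1$ is a multiple of $e^{X(A_t^{-1}f)/2}$. Moreover
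\[
\langle\mathbf 1|R[f]\mathbf 1\rangle=e^{-\langle f|Bf\rangle/2},
\]
where $B=A_t$ for $R=Q$, and $B=\frac14A_t^{-1}$ for $R=\Pi$. In both cases $\|B\|\le D$, with $D$ independent of $t$. In particular $R[f]$ is strongly continuous in $f\in L^2(0,t)$, and (W1) holds. An operator commuting with all $Q[f]$ and $\Pi[f]$ is multiplication by a function which is invariant under the Cameron--Martin translations. This gives (W3).

To check (W2), divide $(0,t)$ into intervals $I_1,\dots,I_n$ of length $h=t/n$, and write $R[a1_{I_j}]=e^{iaY_j}$. In the state $\mathbf 1$, the commuting operators $Y_j$ are jointly Gaussian and centred, and their covariance matrix has norm at most $Dh$. So $N_n=\sum_jY_j^2$ has mean at most $Dt$ and variance at most $2nD^2h^2$. Hence the projections $e_n=1_{(2Dt,\infty)}(N_n)$ satisfy $e_n\mathbf 1\to0$. They commute with all $R[f]$, so $e_n\to0$ strongly. The operator $(1-\frac14|R_h(a)-1|^2)^{\otimes n}$ is a positive function of the $Y_j$, and it dominates $1-\frac14a^2N_n$. Therefore it dominates $(1-\frac12a^2Dt)(1-e_n)$, and $R(a)$ is Brownian.

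(ii) The last paragraph applies to $R=Q$ without a lower bound on $g$. The mean of $N_n$ is now
\[
\frac t{2\pi}\int_\bbr g(\lambda/h)\frac{4\sin^2(\lambda/2)}{\lambda^2}\,d\lambda ,
\]
which tends to $0$. So the threshold $2Dt$ can be replaced by an arbitrarily small positive number. \hfill $\Box$

\section{Subsystems}

\begin{thm}\label{subsystems}
Let $W$ be a Weyl system in $E$ over $(V,\sigma)$, and let $F$ be a subsystem of $E$. Then there is a $\sigma$-orthogonal decomposition $V=V_0\oplus V_1$ with the following property. For every $t$, the operators $W[f]$, with $f$ taking values in $V_0$, leave $F_t$ invariant and act irreducibly on it.
\end{thm}
\textit{Proof.} Let $P_t$ be the projection onto $F_t$, and let $C_t(v)$ be the compression of $W_t(v)$ to $F_t$. Then $C(v)$ is a local cocycle of $F$, and $C(v)^*=C(-v)$. We divide the proof into four steps.

\smallskip
(1) \emph{The compressions are multiples of unitaries.} By (W2), there are Brownian cocycles $W(v_1),\dots,W(v_m)$ with $W_h(v)\sim W_h(v_1)\cdots W_h(v_m)$ for all $h$. For $\eta\in F_h$,
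\begin{align*}
\langle\eta|(1-|C_h(v)|^2)\eta\rangle&=\|(1-P_h)(W_h(v_1)\cdots W_h(v_m)-1)\eta\|^2\\
&\le m\sum_j\|(W_h(v_j)-1)\eta\|^2 .
\end{align*}
By Theorem \ref{ito}, $|C_t(v)|^2$ is a non-zero scalar which tends to $1$ as $t\to0$. The same holds for $C_t(v)C_t(v)^*=|C_t(-v)|^2$. Hence
\[
C_t(v)=r_t(v)U_t(v),
\]
where $U(v)$ is a gauge cocycle of $F$, $r_t(v)>0$, and $r_t(v)\to1$ as $t\to0$. Since $r_t(v)=\|C_t(v)\eta\|$ for any unit vector $\eta$, the map $v\mapsto U_t(v)$ is strongly continuous.

\smallskip
(2) \emph{The $U(v)$ form a projective representation.} On $F_t$ we have
\[
e^{-it\sigma(v,w)}C_t(v+w)-C_t(v)C_t(w)=P_tW_t(v)(1-P_t)W_t(w)P_t .
\]
The right hand side has norm at most $(1-r_t(w)^2)^{1/2}$. So $\|U_t(v)U_t(w)-U_t(v+w)\|\to0$ as $t\to0$. By Lemma \ref{scalar}, $U_t(v+w)^*U_t(v)U_t(w)$ is a scalar which tends to $1$. Consequently
\begin{equation}\label{projective}
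U[f]U[f']\sim U[f+f']
\end{equation}
for all step functions $f,f':(0,t)\to V$. By Remark \ref{character}, there is an alternating bilinear form $\beta$ on $V$ with
\begin{equation}\label{beta}
U_t(v)U_t(w)=e^{it\beta(v,w)}U_t(w)U_t(v).
\end{equation}
Define a linear map $\Theta$ on $V$ by $-2\sigma(\Theta v,w)=\beta(v,w)$. Since $\beta$ is alternating, $\sigma(\Theta v,w)=\sigma(v,\Theta w)$.

\smallskip
(3) \emph{The $U(v)$ extend to $E$.} Consider the isometries
\[
J[f]=W[f]U[f]^*:F_t\to E_t .
\]
The compression of $W[f]^*W[f']$ to $F_t$ is a multiple of $U[f'-f]$. So $J[f]^*J[f']$ is a scalar, by (\ref{projective}). The ranges of the $J[f]$ span a non-zero subspace which is invariant under all $W[f']$, so they are total in $E_t$. It follows that
\[
\widetilde U_t(v)J[f]\eta=J[f]U_t(v)\eta\qquad(\eta\in F_t)
\]
defines a unitary $\widetilde U_t(v)$ on $E_t$. The assignment $f\mapsto J[f]$ turns concatenation into tensor product, so $\widetilde U(v)$ is a gauge cocycle of $E$. It extends $U(v)$, because $J[0]$ is the inclusion map.

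\smallskip
(4) \emph{The extensions are Weyl operators.} By (W1) and (\ref{projective}), we have $W_t(w)J[f]=zJ[f+w]U_t(w)$ for a scalar $z$. Hence
\begin{align*}
\widetilde U_t(v)W_t(w)J[f]&=zJ[f+w]U_t(v)U_t(w),\\
W_t(w)\widetilde U_t(v)J[f]&=zJ[f+w]U_t(w)U_t(v).
\end{align*}
Now (\ref{beta}) and Lemma \ref{recognition} give $\widetilde U_t(v)\sim W_t(\Theta v)$. Thus $W_t(\Theta v)$ maps $F_t$ onto itself, and $U_t(\Theta v)\sim U_t(v)$ for all $t$. This forces $\beta(\Theta v,\cdot)=\beta(v,\cdot)$, that is, $\Theta^2=\Theta$.

Put $V_0=\Theta V$ and $V_1=\ker\Theta$. These subspaces are complementary and $\sigma$-orthogonal. The restriction of $W[\Theta f]$ to $F_t$ is a non-zero multiple of the compression of $W[f]$. By (W3), these compressions span a weakly dense subspace of $B(F_t)$. This proves irreducibility. \hfill $\Box$

\begin{rmrk}
The von Neumann algebras generated by the $W[f]$ with $f$ taking values in $V_0$, respectively $V_1$, commute and together generate $B(E_t)$. So they are factors, and the theorem shows that they are of type I. In the resulting decomposition $E_t=E_t^0\otimes E_t^1$, we have $F_t=E_t^0\otimes\bbc u_t$ for a vector $u_t$. For CCR flows this is the form of the subsystems known from \cite{Bh}.
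\end{rmrk}

If $\dim V=2$, then $V_0$ is $\{0\}$ or $V$, and we get the following.

\begin{cor}\label{rankone}
If $E$ carries a Weyl system with $\dim V=2$, then every proper subsystem of $E$ is one dimensional.
\end{cor}

\section{Tensor products and contractive cocycles}
A factorization of $E$ need not be visible in the gauge group of $E$, but it always gives a gauge cocycle of $E\otimes E$. So we pass to a tensor product, as is done in the last section of \cite{ASS}.

\begin{thm}\label{prime}
If $E$ carries a Weyl system with $\dim V=2$, then $E$ is prime.
\end{thm}
\textit{Proof.} Suppose $E=E^1\otimes E^2$. Let $V_1$ be the set of $v$ such that $W_t(v)\in B(E^1_t)\otimes1$ for all $t$, and let $V_2$ be the set of $v$ such that $W_t(v)\in1\otimes B(E^2_t)$ for all $t$. These are subgroups of $V$, and $\sigma(V_1,V_2)=0$. We claim that $V_1+V_2=V$.

By Remark \ref{permanence}, the cocycles $W(v)\otimes W(w)$ form a Weyl system in $E\otimes E$ over $V\oplus V$. Let $\Sigma$ be the gauge cocycle of
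\[
E\otimes E=E^1\otimes E^2\otimes E^1\otimes E^2
\]
which exchanges the first and third factors. Let $W(v)$ be Brownian. Then so is $\Sigma(W(v)\otimes1)\Sigma$, and Lemma \ref{recognition} gives $v_1,v_2\in V$ with
\[
\Sigma_t(W_t(v)\otimes1)\Sigma_t\sim W_t(v_2)\otimes W_t(v_1)\qquad\forall\,t>0 .
\]
The left hand side commutes with all operators on the first and fourth factors. Hence $v_2\in V_2$ and $v_1\in V_1$. Conjugating again by $\Sigma_t$ gives $W_t(v)\sim W_t(v_1)W_t(v_2)$, so $v=v_1+v_2$. The claim follows from (W2).

If both $V_1$ and $V_2$ were non-zero, they would lie in a single line, because $\sigma(V_1,V_2)=0$ and $\dim V=2$. This contradicts the claim. So one of them, say $V_1$, is all of $V$. Then $E^2$ is trivial, by (W3). \hfill $\Box$

\medskip
The next result is a version of Schur's lemma.

\begin{thm}\label{schur}
Let $E$ be simple and carry a Weyl system. Then every non-zero local cocycle of contractions has the form $C_t=e^{-ct}U_t$, where $c\ge0$ and $U$ is a gauge cocycle.
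\end{thm}
\textit{Proof.} By considering $C^*C$ and $CC^*$, it suffices to show that a non-zero local cocycle $K$ of positive contractions is scalar. The closures of the ranges of the $K_t$ form a subsystem, so each $K_t$ is injective. The positive self-adjoint operators $H_t=-\log K_t$ satisfy $H_{s+t}=H_s\otimes1+1\otimes H_t$.

Fix $\delta>0$. For a partition $\pi$ of $(0,t)$ into intervals of lengths $t_1,\dots,t_k$, put
\[
e(\pi,\delta)=1_{[0,\delta]}(H_{t_1})\otimes\cdots\otimes1_{[0,\delta]}(H_{t_k}).
\]
These projections increase under refinement, so their suprema form a local cocycle of projections. Let $\pi_n$ be the partition into $n$ equal parts. Since $\|K_{t/n}\|=\|K_t\|^{1/n}\to1$, we have $e(\pi_n,\delta)\ne0$ for large $n$. By simplicity, $\sup_\pi e(\pi,\delta)=1$. For fixed $\pi$ and large $n$, each interval of $\pi_n$ meets at most two intervals of $\pi$. Passing to a common refinement, we see that $e(\pi,\delta)\le e(\pi_n,2\delta)$. Hence $e(\pi_n,2\delta)\to1$ strongly.

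Let $H^{(j)}$ denote $H_{t/n}$ acting on the $j$-th factor of $E_t$, and let $r>0$. On the range of the projection $e(\pi_n,2\delta)1_{[0,r]}(H_t)$ we have $\sum_j(H^{(j)})^2\le2\delta r$. So for $s\in\bbr$ and a unit vector $\xi\in E_t$,
\[
\liminf_n\Big\langle\xi\Big|\big(1-\tfrac14|K_{t/n}^{is}-1|^2\big)^{\otimes n}\xi\Big\rangle\ge\big(1-\tfrac12s^2\delta r\big)\|1_{[0,r]}(H_t)\xi\|^2 .
\]
Letting $\delta\to0$ and then $r\to\infty$, we find that the gauge cocycle $K^{is}$ is Brownian.

Let $W(w)$ be Brownian. By Corollary \ref{commutator}, $W_t(w)K_t^{is}W_t(w)^*$ is a scalar multiple of $K_t^{is}$. The scalar is a continuous character in $s$, so $W_t(w)K_tW_t(w)^*=\lambda K_t$ for some $\lambda>0$. Comparing norms gives $\lambda=1$. By (W2), $K_t$ commutes with every $W[f]$, and by (W3) it is a scalar. \hfill $\Box$

\section{Uncountably many simple product systems}
It remains to treat densities which tend to $0$. For these, Proposition \ref{gaussian} controls only the multiplication operators, and we handle the translations by a different argument.

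Fix an admissible $g$, and work on $(\Omega_1,\gamma_1)$. For $0\le s\le t\le1$, let $G_{s,t}$ be the closed real span in $L^2(\gamma_1)$ of the increments of the path on $[s,t]$. Put $G=G_{0,1}$, and let $\clf_t$ be the completed $\sigma$-field generated by $G_{0,t}$. The covariance forms of $\gamma_2$ and $\gamma_1\otimes\gamma_1$ are comparable. So, by stationarity, there is a constant $\kappa$, independent of $s$, such that
\begin{equation}\label{angle}
\|z_1\|^2+\|z_2\|^2\le\kappa^2\|z_1+z_2\|^2\qquad\forall\,z_1\in G_{0,s},\ z_2\in G_{s,1}.
\end{equation}
In particular, $G_{r,t}$ is the topological direct sum of $G_{r,s}$ and $G_{s,t}$ whenever $r<s<t$.

\begin{lmma}\label{continuity}
With the above notation, we have the following.
\begin{itemize}
\item[(i)] For $y\in G$, the projection of $y$ onto $G_{s,t}$ tends to $0$ as $t-s\to0$, uniformly in $s$.
\item[(ii)] For $Z\in L^2(\gamma_1)$, the martingale $\bbe[Z|\clf_t]$ has a continuous version.
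\end{itemize}
\end{lmma}
\textit{Proof.} Suppose that $\bigcap_{\delta>0}G_{t,t+\delta}$ is non-zero for some $t$. By stationarity, it then contains a unit vector $z_t$ for every $t\in[0,1)$. By (\ref{angle}), $\|z_t-z_s\|\ge1/\kappa$ for $s<t$, which contradicts separability. In the same way $\bigcap_{\delta>0}G_{t-\delta,t}=\{0\}$. Using the direct sum decompositions, and cutting intervals off at $0$ and $1$, we get
\[
\bigcap_{\delta>0}G_{t-\delta,t+\delta}=\{0\},\qquad\bigcap_{\delta>0}G_{0,t+\delta}=G_{0,t}.
\]
The first equality and the compactness of $[0,1]$ give (i).

The union of the $G_{0,s}$ with $s<t$ is dense in $G_{0,t}$. Together with the second equality, this shows that the projection $z(t)$ of a vector $z\in G$ onto $G_{0,t}$ is norm continuous in $t$. Thus $z(t)$ is a centred Gaussian process with independent increments and continuous variance, and it has a continuous version. For $Z=e^{z-\|z\|^2/2}$ we have $\bbe[Z|\clf_t]=e^{z(t)-\|z(t)\|^2/2}$, so (ii) holds for these $Z$. They are total in $L^2(\gamma_1)$, and Doob's maximal inequality gives (ii) in general. \hfill $\Box$

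\begin{ppsn}\label{events}
Let $g$ be admissible, and let $F$ be a subsystem of $E^g$ such that the projection onto $F_t$ belongs to $L^\infty(\gamma_t)$ for every $t$. Then $F=E^g$.
\end{ppsn}
\textit{Proof.} The projections give indicator functions $p_{s,t}$ on $\Omega_1$, each depending only on the increments on $[s,t]$, such that $p_{r,t}=p_{r,s}p_{s,t}$ almost everywhere. We put $p_{s,s}=1$. Fix $y\in G$, and let $p'_{s,t}$ be the composition of $p_{s,t}$ with the Cameron--Martin translation given by $y$. We shall prove that $p'_{0,1}\le p_{0,1}$. Fix $\varepsilon\in(0,\frac12)$.

\smallskip
(1) \emph{There is $\delta>0$ such that, whenever $t-s\le\delta$,}
\begin{equation}\label{shift}
\bbe[p'_{s,t}|\clf_s]\le\bbe[p_{s,t}|\clf_s]+\varepsilon .
\end{equation}
Let $y_{s,t}\in G_{0,t}$ represent the functional which vanishes on $G_{0,s}$ and agrees with $\langle y|\cdot\rangle$ on $G_{s,t}$. By (\ref{angle}) and Lemma \ref{continuity}(i), $\|y_{s,t}\|\to0$ uniformly as $t-s\to0$. The translation given by $y_{s,t}$ fixes the path on $[0,s]$, and it acts on the increments on $[s,t]$ as the one given by $y$ does. So for every $\clf_s$-measurable indicator $e$,
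\[
\bbe[e\,p'_{s,t}]=\bbe[e\,p_{s,t}\,\rho],\qquad\rho=\exp\big(y_{s,t}-\tfrac12\|y_{s,t}\|^2\big).
\]
Since $\rho$ is independent of $\clf_s$, the right hand side is at most $\bbe[e\,p_{s,t}]+\bbe[e]\,\bbe|\rho-1|$. We have $\bbe|\rho-1|\le\varepsilon$ when $\|y_{s,t}\|$ is small, and (\ref{shift}) follows.

\smallskip
(2) \emph{If $0<t-r\le\delta$ and $Z=p_{0,r}(1-p_{r,t})$, then}
\begin{equation}\label{cell}
\bbe[Z\,p'_{r,t}]\le4\varepsilon\,\bbe[Z].
\end{equation}
Take points $r=s_0<\dots<s_m=t$, and put $M_j=\bbe[Z|\clf_{s_j}]$. Let $e_j$ be the indicator of the event that $j$ is the first index with $M_j\ge1-\varepsilon$, and put $e_j'=e_jp_{r,s_j}$. Since $M_m=Z$, we have $Z\le\sum_je_j$. Also
\[
(1-\varepsilon)\sum_j\bbe[e_j]\le\sum_j\bbe[e_jZ]\le\bbe[Z].
\]
Observe that $p_{0,r}=1$ wherever $e_j=1$. If $e_j=1$ and $e'_j=0$, then $j\ge1$ and $M_j=1$, so $M_j-M_{j-1}>\varepsilon$. Hence $\sum_j\bbe[e_j-e_j']\le\vartheta$, where $\vartheta$ is the probability that some increment $M_j-M_{j-1}$ exceeds $\varepsilon$.

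On the $\clf_{s_j}$-measurable set where $e_j'=1$, we have $Z=1-p_{s_j,t}$. So on this set $\bbe[p_{s_j,t}|\clf_{s_j}]\le\varepsilon$, and (\ref{shift}) gives $\bbe[p'_{s_j,t}|\clf_{s_j}]\le2\varepsilon$. Since $p'_{r,t}\le p'_{s_j,t}$, we obtain
\[
\bbe[Z\,p'_{r,t}]\le\vartheta+\sum_j\bbe[e_j'\,p'_{s_j,t}]\le\vartheta+2\varepsilon\sum_j\bbe[e_j]\le\vartheta+4\varepsilon\,\bbe[Z].
\]
By Lemma \ref{continuity}(ii), $\vartheta\to0$ as the mesh tends to $0$. This proves (\ref{cell}).

\smallskip
(3) Divide $[0,1]$ into intervals $[r,t]$ of length at most $\delta$. The corresponding functions $Z$ add up to $1-p_{0,1}$, and $p'_{0,1}\le p'_{r,t}$. Summing (\ref{cell}) gives $\bbe[(1-p_{0,1})p'_{0,1}]\le4\varepsilon$. Since $\varepsilon$ is arbitrary, $p'_{0,1}\le p_{0,1}$.

The same holds for $-y$, so $p_{0,1}$ is invariant under every Cameron--Martin translation. It is therefore constant, and it is not zero. Thus $F_1=E_1^g$, and the factorization gives $F_t=E^g_t$ for all $t$. \hfill $\Box$

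\medskip
We can now state our conclusions. An $\en$-semigroup $\alpha$ on $B(H)$ dominates a $\sigma$-weakly continuous semigroup $\phi$ of normal completely positive maps, with $\phi_0=\mathrm{id}$, if $\alpha_t-\phi_t$ is completely positive for every $t$. Bhat and Powers showed that this happens exactly when $\phi_t=K_t\alpha_t(\cdot)$ for a continuous local cocycle $K$ of positive contractions (see \cite{Bh} and \cite{Pow2}).

\begin{thm}\label{main}
Let $g$ be admissible, and let $\alpha$ be an $\en$-semigroup with product system $E^g$.
\begin{itemize}
\item[(i)] If $g$ tends to $0$ at infinity, then $E^g$ is simple. In particular, there is a continuum of mutually non-isomorphic simple product systems.
\item[(ii)] Suppose that $\inf g>0$ and that $A_1-c$ is not Hilbert--Schmidt for any $c>0$, as in Example \ref{bounded}. Then $E^g$ is simple, prime and of type III, and the only semigroups dominated by $\alpha$ are $\{e^{-ct}\alpha_t\}_{t\ge0}$ with $c\ge0$.
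\end{itemize}
\end{thm}
\textit{Proof.} (i) Let $F$ be a subsystem, with projections $P_t$, and let $C_t$ be the compression of $Q_t(a)$ to $F_t$. For $\eta\in F_h$,
\[
\langle\eta|(1-|C_h|^2)\eta\rangle=\|(1-P_h)Q_h(a)\eta\|^2\le\|(Q_h(a)-1)\eta\|^2 .
\]
By Proposition \ref{gaussian}(ii) and Theorem \ref{ito}, $|C_t|^2=1$. So $Q_t(a)F_t\subseteq F_t$ for all $a$ and $t$. Hence $P_t$ commutes with every $Q[f]$, and it belongs to $L^\infty(\gamma_t)$. Proposition \ref{events} gives $F=E^g$. The second assertion follows from Example \ref{tsirelson}.

(ii) By Proposition \ref{gaussian}(i), $E^g$ carries a Weyl system with $\dim V=2$. It is simple by Corollary \ref{rankone} and Lemma \ref{nounit}, and so it is of type III. It is prime by Theorem \ref{prime}. By Theorem \ref{schur}, its non-zero local cocycles of positive contractions are the scalars $e^{-ct}$, which gives the last assertion. \hfill $\Box$

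\end{document}
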